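\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sym}{\mathfrak{s}}
\newcommand{\red}{\mathfrak{r}}
\newcommand{\cour}{\mathfrak{c}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Cech}{\check{C}}
\newcommand{\ad}{\mathrm{ad}}

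\title{Higher Courant Algebroids and the Infinitesimal Symmetries of Higher Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We prove, for every $n$, that the infinitesimal symmetries of an $(n-1)$-gerbe with $(n-1)$-form connection are equivalent to the $L_\infty$-algebra of the higher Courant algebroid twisted by its curvature, compatibly with the projection to the Atiyah algebra. This was conjectured by Bunk, M\"uller, Nuiten and Szabo, and was known for $n\le 2$. The equivalence is given by a closed formula which requires no curving and applies also to holomorphic gerbes. We obtain in addition a small model for the symmetries of a connection truncated in any degree.
\end{abstract}

\section{Introduction}\label{intro}

An $(n-1)$-gerbe on a manifold $M$ is a geometric object whose equivalence class lies in $H^{n+1}(M,\Z)$. For $n=1$ it is a circle bundle, and for $n=2$ a Dixmier-Douady gerbe \cite{Br}. A connection on it comes in $n$ layers, the $r$-th consisting of locally defined $r$-forms, and keeping only the first $p$ layers gives the notion of a \emph{$p$-form connection}. The infinitesimal symmetries of a gerbe with $p$-form connection form an $L_\infty$-algebra. In this paper we describe this algebra in terms of global differential forms for all $n$ and $p$, and we show that for $p=n-1$ it is the algebra of a higher Courant algebroid.

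Several cases are already in the literature. Hitchin \cite{H} attached an exact Courant algebroid to a Dixmier-Douady gerbe with connective structure, which is the case $n=2$, $p=1$. Collier \cite{C} identified the Lie 2-algebra \cite{RW} of this algebroid with the algebra of infinitesimal symmetries. Fiorenza, Rogers and Schreiber \cite{FRS} treated $p=n$ for all $n$, where one obtains the algebra of observables of \cite{R}, and for $n=2$ they also compared the three cases $p=0,1,2$. Recently Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} constructed the Lie algebras of higher symmetry groups by means of derived geometry. They treated $p=0$ for all $n$, where one obtains the \emph{Atiyah algebra}. For $p=n-1$ the natural candidate is the Lie $n$-algebra which Zambon \cite{Z}, using a construction of Getzler \cite{Ge}, attached to the higher Courant algebroid
\begin{equation}\label{intro E} TM\oplus \Lambda^{n-1}T^*M \end{equation}
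twisted by a closed $(n+1)$-form $H$. In \cite[\S6.5, Conjecture 6.27 and its companion]{BMNS} it is conjectured that this algebra, with $H$ the curvature, is equivalent to the symmetry algebra, and that under this equivalence its projection to the Atiyah algebra corresponds to forgetting the connection. We prove both statements.

The two algebras to be compared look quite different. The symmetry algebra $\sym(A)$ of a cocycle $A$ is a strict dg Lie algebra, but it is built from \v{C}ech cochains. The Courant algebra $\cour(H)$ is built from global forms, but it has brackets of every odd arity up to $n+1$, with Bernoulli numbers as coefficients. When $n=2$ the comparison map has a single nonlinear component and can be checked by hand. In general it has components of all arities up to $n$, and we handle them simultaneously.

To see what the map should be, consider a circle bundle with connection $A$. A vector field $X$ has a horizontal lift, given locally by the function $\iota_XA$, and every other lift differs from it by a global function $\alpha$. The expression $\alpha+\iota_XA$ makes sense for all $n$, and for $n=2$ it is the linear part of the map in \cite{C}. It does not respect brackets. We show that the remedy is to exponentiate the contraction: the comparison map is
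\begin{equation}\label{intro formula} (X,\alpha)\ \longmapsto\ \Big(X,\ \frac{e^{\iota_X}-1}{\iota_X}\big(\alpha+\iota_XA\big)\Big), \end{equation}
where the term of order $k$ is to be read as the $k$-th component of an $L_\infty$-morphism. The Bernoulli numbers in $\cour(H)$ come from inverting the power series in (\ref{intro formula}).

Along the way we construct a third algebra $\red_p(H)$, which consists of global forms and has very simple brackets. It is equivalent to the symmetry algebra for every $p$, and it is the Atiyah algebra for $p=0$. For $p=n-1$ we show that it is isomorphic to $\cour(H)$. The advantage of $\cour(H)$ over $\red_{n-1}(H)$ is that closed $n$-forms act on it by \emph{linear} automorphisms. It can therefore be glued from local pieces without choosing the last layer of the connection. As a result our main theorem (\ref{main}) also holds for holomorphic gerbes, where that layer need not exist.

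The compatibility with the Atiyah algebra involves two further comparison maps. For the ones which arise from our formulas the relevant square commutes strictly. We also classify all comparison maps whose components are linear over functions, and show that the square can be made to commute up to homotopy for any choice of them.

We use several ideas from earlier work. Conjugating a differential by the exponential of a contraction is Kalkman's device \cite{K}. The cochain obtained by inserting vector fields repeatedly into $H$ is familiar from the theory of homotopy moment maps \cite{FRS}\cite{FLZ}\cite{RyW}. The interpretation of Getzler's brackets through the gauge action comes from \cite{FM} and \cite{Ba}, and series of contractions with Bernoulli coefficients appear in \cite{MZ}. We prove the forms of these facts that we need.

The paper is organized as follows. In \S\ref{circle} we recall the case of circle bundles. In \S\ref{Linf} we fix a convenient description of $L_\infty$-algebras and prove the identity on which the later computations rest. In \S\ref{gerbes} we review higher gerbes. In \S\ref{symmetries} we define $\sym(A)$ and compare it with $\red_p(H)$. In \S\ref{courant} we recall the higher Courant algebra, and in \S\ref{main section} we prove the main theorem. The projection to the Atiyah algebra is the subject of \S\ref{atiyah}. The appendix contains the classification of comparison maps used there.

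\begin{rem} We describe gerbes by \v{C}ech-Deligne cocycles. As the definition of the symmetry algebra we take its \v{C}ech model, as in \cite{C}, \cite{FRS} and \cite[\S6.5]{BMNS}. The relation between this model and the derived symmetry group is established in \cite{BMNS}, and no derived geometry is needed below.
\end{rem}

\section{The Case of Circle Bundles}\label{circle}

We write the circle as $\R/\Z$. A circle bundle on $M$ is given by transition functions $A_{ij}:U_{ij}\to \R/\Z$ on the overlaps of an open cover $\{U_i\}$. An invariant vector field on its total space is a pair $(X,b)$, where $X$ is a vector field on $M$ and the functions $b_i:U_i\to\R$ satisfy
\begin{equation}\label{circle lift} b_j-b_i=L_XA_{ij}. \end{equation}
The bracket is
\begin{equation}\label{circle bracket} [(X,b),(Y,c)]=([X,Y],\,L_Xc-L_Yb). \end{equation}

A connection is a family of 1-forms $A_i$ with $A_j-A_i=dA_{ij}$, and its curvature is $H=dA_i$. The solutions of (\ref{circle lift}) are then exactly the families
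\begin{equation}\label{circle horizontal} b_i=\alpha+\iota_XA_i,\qquad \alpha\in C^\infty(M), \end{equation}
and in terms of the pairs $(X,\alpha)$ the bracket (\ref{circle bracket}) becomes
\begin{equation}\label{circle twisted} [(X,\alpha),(Y,\alpha')]=([X,Y],\,L_X\alpha'-L_Y\alpha+\iota_Y\iota_XH). \end{equation}
Thus there is a local description in which the curvature does not appear, a global one in which it does, and a horizontal lift which relates them. We will generalize each of the three.

\section{$L_\infty$-algebras}\label{Linf}

From now on $M$ is either a smooth manifold, in which case $\kk=\R$, or a complex manifold, in which case $\kk=\C$. We write $\OO$, $\Omega^r$ and $\X$ for the smooth, respectively holomorphic, functions, forms and vector fields. All our constructions are local, and we use the same symbols for sheaves and for their sections over an open set.

Gradings are cohomological, and $V[m]^j=V^{j+m}$. We place the shift on the right, so that operators on $V$ act on $V[m]$ without signs. Given a graded commutative unital $\kk$-algebra $\Lambda$, we put $V_\Lambda=\Lambda\otimes V$ and extend multilinear maps to $V_\Lambda$ by the Koszul rule.

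\begin{definition} Let $V$ and $W$ be graded vector spaces. An \emph{expression} on $V$ with values in $W$ is a finite family of graded antisymmetric maps $E_k:V^{\otimes k}\to W$, $k\ge0$, written as the function
\begin{equation} E(v)=\sum_{k}\frac{1}{k!}E_k(v,\dots,v),\qquad v\in V_\Lambda^1, \end{equation}
with $\Lambda$ arbitrary. It has \emph{degree} $m$ if $E(v)\in W^m_\Lambda$, and $E_0$ is its \emph{constant term}.
\end{definition}

The function $E(v)$ determines the maps $E_k$. Indeed, given homogeneous $v_1,\dots,v_k\in V$, let $\Lambda$ be free on generators $\lambda_i$ of degree $1-|v_i|$ and put $v=\sum\lambda_iv_i$. The coefficient of $\lambda_1\cdots\lambda_k$ in $E(v)$ is $\pm E_k(v_1,\dots,v_k)$. We call this \emph{polarization}. Conversely, any formula built from $v$ by finitely many multilinear operations defines an expression.

\begin{notation} Adjoin to $\Lambda$ a generator $\epsilon$ of degree $-1$. For $w\in V^2_\Lambda$ we define the derivative $E_v[w]$ by
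\begin{equation} E(v+\epsilon w)=E(v)+\epsilon E_v[w]. \end{equation}
Given an expression $\ell$ of degree 2 with values in $V$, we write
\begin{equation} (QE)(v)=-E_v[\ell(v)]. \end{equation}
Then $Qv=-\ell(v)$. The operator $Q$ is a derivation of degree 1, it kills constants, and it commutes in the graded sense with every fixed linear operator on $W$.
\end{notation}

\begin{definition}\label{def Linf} An \emph{$L_\infty$-algebra} is a graded vector space $V$ with an expression $\ell$ as above, without constant term, such that $Q^2v=0$. A \emph{morphism} $(V,\ell)\to(V',\ell')$ is an expression $f$ of degree 1 with values in $V'$, without constant term, such that
\begin{equation} Qf(v)=-\ell'(f(v)). \end{equation}
It is a \emph{quasi-isomorphism} if $f_1$ induces an isomorphism on the cohomology of $\ell_1$.
\end{definition}

These are the usual notions, for finitely many brackets $\ell_k$ of degree $2-k$, up to the signs which distinguish the standard conventions. A dg Lie algebra corresponds to $\ell(v)=dv+\frac12[v,v]$. We will specify an $L_\infty$-algebra by its \emph{structure equations}, that is, by the formula for $Qv$. An expression is a morphism precisely when it satisfies the structure equations of the target.

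Now let $K$ be a graded vector space with operators $D$, $\iota_X$, $L_X$ for $X\in\X$, of degrees $1$, $-1$, $0$, satisfying the Cartan relations
\begin{equation}\label{cartan relations} D^2=0,\quad [D,\iota_X]=L_X,\quad [\iota_X,\iota_Y]=0,\quad [L_X,\iota_Y]=\iota_{[X,Y]}. \end{equation}
We assume that all sufficiently long products of contractions vanish. For $y=\sum\mu_a\otimes X_a\in\X_\Lambda$ we put $\iota_y=\sum\mu_a\iota_{X_a}$ and $L_y=\sum\mu_aL_{X_a}$.

\begin{notation} The letter $x$ always denotes an element of $\X^1_\Lambda=\Lambda^1\otimes\X$, and we abbreviate $\iota_x$ to $\iota$. This is a nilpotent operator of degree 0 on $K_\Lambda$, so power series in $\iota$ make sense. We put
\begin{equation} \nabla=Q+D+L_x,\qquad \varphi(t)=\frac{e^t-1}{t}. \end{equation}
\end{notation}

\begin{lemma}\label{cartan} Suppose that $x$ is a linear expression with $Qx=-\frac12[x,x]$. Then, on expressions with values in $K$,
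\begin{equation}\label{cartan eq} \nabla=e^{\iota}(Q+D)e^{-\iota}\qquad\text{and}\qquad\nabla^2=Q^2. \end{equation}
In particular $\nabla(e^\iota c)=e^\iota Dc$ for every constant $c\in K$.
\end{lemma}
\begin{proof} Write $x=\sum\mu_aX_a$. Since the $\mu_a$ are odd, (\ref{cartan relations}) gives $[\iota,D]=L_x$ and
\begin{equation}\label{iota L} [\iota,L_x]=-\sum\mu_a\mu_b\,(\iota_{X_a}L_{X_b}-L_{X_b}\iota_{X_a})=-\iota_{[x,x]}. \end{equation}
The operator $\iota_{[x,x]}$ commutes with $\iota$. It follows that
\begin{equation} e^\iota De^{-\iota}=D+L_x-\tfrac12\iota_{[x,x]},\qquad e^\iota Qe^{-\iota}=Q-\iota_{Qx}=Q+\tfrac12\iota_{[x,x]}. \end{equation}
Adding these gives the first identity. Next, $(Q+D)^2=Q^2$ is an even derivation, and it kills $x$ by the Jacobi identity. It therefore commutes with $e^{\iota}$, which gives the second identity.
\end{proof}

\section{Higher Gerbes}\label{gerbes}

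Fix $n\ge1$ and an open cover $\U=\{U_i\}$ of $M$. Let
\begin{equation} K^m=\bigoplus_{q+r=m}\Cech^q(\U,\Omega^r), \end{equation}
with \v{C}ech differential $\delta$. On $\Cech^q(\U,\Omega^r)$ we let $L_X$ act componentwise, and we let $d$ and $\iota_X$ act componentwise \emph{with the sign} $(-1)^q$. Then $\delta$ anticommutes with $d$ and $\iota_X$, and the relations (\ref{cartan relations}) hold for $D=\delta+d$. Restriction identifies global forms with the $\delta$-closed 0-cochains.

\begin{notation} The cochains of form degree greater than $p$ form a subcomplex, which is preserved by each $L_X$. We write $K_p$ for the quotient and $\pi_p$ for the projection, and likewise $\Omega^{\le p}$ for the truncated de Rham complex. The operator $\nabla$ descends to both quotients. We identify each of them with the span of the terms of form degree at most $p$.
\end{notation}

A \emph{Deligne cochain} of degree $m$ is a finite sum $C=C_0+C_1+\cdots$ with $C_0\in\Cech^m(\U,\OO/\Z)$ and $C_r\in\Cech^{m-r}(\U,\Omega^r)$ for $r\geq1$. Although $C_0$ does not lie in $K$, the cochains $dC_0$ and $L_XC_0=\iota_XdC_0$ do. We set $\iota_XC_0=0$. Then $DC$ is a Deligne cochain, while $L_XC$ and $\iota_XC$ lie in $K$.

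\begin{definition}\label{def gerbe} Let $0\le p\le n$. An \emph{$(n-1)$-gerbe with $p$-form connection} is a Deligne cochain $A=A_0+\cdots+A_p$ of degree $n$ such that
\begin{equation} \delta A_0=0,\qquad dA_{r-1}+\delta A_r=0\quad(1\le r\le p). \end{equation}
Equivalently, $DA$ is equal to the cochain
\begin{equation} \Theta=dA_p\in\Cech^{n-p}(\U,\Omega^{p+1}). \end{equation}
\end{definition}

Note that $d\Theta=0$ and $\delta\Theta=0$. If $p=n$ we speak of a \emph{full connection}. In that case $\Theta$ is a global closed $(n+1)$-form $H$, the \emph{curvature}, and the last layer $A_n$ is called the \emph{curving}. On a smooth manifold every $p$-form connection extends to a full one: if $p<n$, a partition of unity provides $A_{p+1}$ with $\delta A_{p+1}=-\Theta$, and we repeat. On a complex manifold an extension need not exist.

The following consequence of lemma (\ref{cartan}) measures the failure of the horizontal lift to preserve brackets, to all orders at once.

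\begin{lemma}\label{horizontal} Under the hypothesis of lemma (\ref{cartan}), every Deligne cochain $C$ satisfies
\begin{equation}\label{horizontal eq} \nabla\big((e^\iota-1)C\big)=(e^\iota-1)DC-L_xC. \end{equation}
\end{lemma}
\begin{proof} Put $C_+=C-C_0\in K$, so that $(e^\iota-1)C=(e^\iota-1)C_+$. We have $\nabla(e^\iota C_+)=e^\iota DC_+$ by lemma (\ref{cartan}), and $\nabla C_+=DC_++L_xC_+$. This proves (\ref{horizontal eq}) for $C_+$. Replacing $C_+$ by $C$ adds to the right-hand side the term
\begin{equation} (e^\iota-1)(\delta C_0+dC_0)-L_xC_0=\iota_xdC_0-L_xC_0=0. \end{equation}
\end{proof}

\section{Infinitesimal Symmetries of Higher Gerbes}\label{symmetries}

An infinitesimal symmetry of $A$ is a vector field $X$ together with a trivialization of the cocycle $L_XA$, as in (\ref{circle lift}). Trivializations have symmetries of their own, and together they form a dg Lie algebra.

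\begin{definition}\label{def sym} Let $A$ be an $(n-1)$-gerbe with $p$-form connection. Its \emph{symmetry algebra} is
\begin{equation} \sym(A)=\X\oplus K_p[n-1], \end{equation}
where $K_p[n-1]$ is an abelian ideal on which $\X$ acts by the Lie derivative, and the differential is
\begin{equation} (X,b)\longmapsto(0,\,Db-L_XA). \end{equation}
\end{definition}

The differential squares to zero because $DL_XA=L_X\Theta$ vanishes in $K_p$, and it is a derivation because $L_{[X,Y]}A=L_XL_YA-L_YL_XA$. An element of $\sym(A)^1_\Lambda$ is a pair $(x,b)$ with $b\in(K_p)^n_\Lambda$. Taking account of the Koszul sign in the differential of $x$, the structure equations are
\begin{equation}\label{sym eq} Qx=-\tfrac12[x,x],\qquad \nabla b=-L_xA\quad\text{in }K_p. \end{equation}
Forgetting layers of the connection gives homomorphisms of dg Lie algebras, induced by the projections $K_p\to K_{p'}$.

We now introduce the analogue of (\ref{circle twisted}).

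\begin{definition}\label{def red} Let $H$ be a closed $(n+1)$-form and $0\le p\le n$. The \emph{reduced algebra} is $\red_p(H)=\X\oplus\Omega^{\le p}[n-1]$, with structure equations
\begin{equation}\label{red eq} Qx=-\tfrac12[x,x],\qquad\nabla\beta=-\pi_p(e^\iota H)\quad\text{in }\Omega^{\le p}. \end{equation}
\end{definition}

There is no constant term, since $\pi_pH=0$. By lemma (\ref{cartan}) we have $Q^2\beta=\nabla^2\beta=-\pi_p(e^\iota dH)=0$, so this is an $L_\infty$-algebra. Its brackets are those of the semidirect product of $\X$ with $\Omega^{\le p}[n-1]$, to which one adds the terms
\begin{equation} (X_1,\dots,X_k)\longmapsto(-1)^k\,\iota_{X_k}\cdots\iota_{X_1}H,\qquad k\ge n+1-p. \end{equation}
For $p=0$ only $k=n+1$ contributes, and $\red_0(H)$ is the Atiyah algebra of \cite{FRS} and \cite{BMNS}.

\begin{theorem}\label{reduced} Let $M$ be smooth, let $A$ be an $(n-1)$-gerbe with $p$-form connection, and let $\hat A$ be a full connection extending $A$, with curvature $H$. Then
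\begin{equation}\label{Psi} \Psi_p^{\hat A}(x,\beta)=\big(x,\ \beta+\pi_p(e^\iota-1)\hat A\big) \end{equation}
is a quasi-isomorphism $\red_p(H)\to\sym(A)$. These morphisms commute with the projections which lower $p$.
\end{theorem}
\begin{proof} Let $b$ be the second component of (\ref{Psi}). By (\ref{red eq}) and lemma (\ref{horizontal}),
\begin{equation} \nabla b=-\pi_p(e^\iota H)+\pi_p\big((e^\iota-1)H-L_x\hat A\big)=-L_xA. \end{equation}
Thus (\ref{sym eq}) holds and $\Psi_p^{\hat A}$ is a morphism. Its linear part induces the identity on the quotient $\X$, and on the kernels it is the inclusion $\Omega^{\le p}(M)\to K_p$. Using a partition of unity, $\Cech^\bullet(\U,\Omega^r)$ is a resolution of $\Omega^r(M)$ for each $r$. Filtering by form degree, we see that the inclusion is a quasi-isomorphism, and the five lemma applies. The last statement is clear from (\ref{Psi}).
\end{proof}

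\begin{rem}\label{truncation} One often replaces $\sym(A)$ by a truncation, keeping in the top degree (either 0 or 1) only the cocycles. For $p\le n-1$ this makes no difference. Indeed $\red_p(H)$ then lies in degrees $\le0$, so $\sym(A)$ has no cohomology in positive degrees and both truncations are quasi-isomorphic subalgebras. For degree reasons any morphism from an algebra in degrees $\le 0$ takes values in them.
\end{rem}

Two morphisms $V\to\sym(A)$ are \emph{homotopic} if they are the values at $t=0$ and $t=1$ of a morphism $V\to\kk[t,dt]\otimes\sym(A)$. All the homotopies we need are of the following kind.

\begin{lemma}\label{homotopy} Let $(x,b)$ be a morphism $V\to\sym(A)$ with $x$ linear. Let $h$ be an expression on $V$ of degree $n-1$ with values in $K_p$, without constant term. Then $(x,b+\nabla h)$ is a morphism, and it is homotopic to $(x,b)$.
\end{lemma}
\begin{proof} Let $d_t$ be the differential of $\kk[t,dt]$. It anticommutes with $\nabla$, so $(\nabla+d_t)^2=0$ by lemma (\ref{cartan}). Hence $\big(x,\,b+(\nabla+d_t)(th)\big)$ satisfies (\ref{sym eq}) with $\nabla+d_t$ in place of $\nabla$.
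\end{proof}

\section{Higher Courant Algebras}\label{courant}

\subsection{The algebra associated to a closed form}

Let $H$ be a closed $(n+1)$-form. Adjoin to the de Rham sheaf a symbol $u$ of degree $n$, and consider the following operators on $\Omega\oplus\kk u$. The operators $\iota_X$ and $L_X$ act as usual on forms and kill $u$. For $\omega\in\Omega^r$, the operator $\hat\omega$, of degree $r-n$, kills forms and sends $u$ to $\omega$. Finally, $d_H$ acts as $d$ on forms and sends $u$ to $-H$.

The operators $\iota_X$, $L_X$ and $\hat\omega$ span a dg Lie algebra $\LL$ with differential $\partial=[d_H,\cdot\,]$. We have
\begin{equation} \LL^{<0}=\{\iota_X+\hat\omega:\omega\in\Omega^{\le n-1}\},\qquad\LL^0=\{L_X+\hat\omega:\omega\in\Omega^n\}. \end{equation}
Let $P$ be the projection of $\LL$ onto $\LL^0$. Define the Bernoulli numbers by $1/\varphi(t)=\sum_kB_kt^k/k!$.

\begin{definition}\label{def cour} The \emph{higher Courant algebra} is $\cour(H)=\X\oplus\Omega^{\le n-1}[n-1]$, with the following structure equations. Given $(x,\alpha)\in\cour(H)^1_\Lambda$, let $a=\iota_x+\hat\alpha$, an operator of total degree 0. Then
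\begin{equation}\label{cour eq} Qa=-(1-P)\partial a+\sum_{k\ge1}\frac{B_k}{k!}\,\ad_a^{\,k}(P\partial a). \end{equation}
\end{definition}

Equation (\ref{cour eq}) is Getzler's formula \cite{Ge} for the brackets on the negative part of a dg Lie algebra, written in the conventions of \S\ref{Linf}. In \cite{Z} that formula is applied to the functions on $T^*[n]T[1]M$, of which only the subalgebra $\LL$ enters.

\begin{rem} Let us make the brackets explicit. Write $\alpha_r$ for the component of $\alpha$ of form degree $r$. We have $P\partial a=-L_x+\hat\eta$ with $\eta=d\alpha_{n-1}+\iota H$. Put
\begin{equation} \gamma=L_x\alpha+\iota\, d\alpha_{n-1}+\iota^2H. \end{equation}
By (\ref{iota L}), $\ad_a(P\partial a)=\iota_{[x,x]}+\hat\gamma$. Applying $\ad_a$ repeatedly, we find that $\ell(x,\alpha)$ is
\begin{equation} \Big(\tfrac12[x,x],\ \ \pi_{n-1}d\alpha+\tfrac12\gamma-\sum_{k\ge2}\frac{B_k}{k!}\,\iota^{k-2}\big(\iota\gamma-\iota_{[x,x]}\alpha\big)\Big). \end{equation}
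On sections $e_i=X_i+\xi_i$ of (\ref{intro E}), polarization gives the twisted Courant bracket
\begin{align} \ell_2(e_1,e_2)={}&[X_1,X_2]+L_{X_1}\xi_2-L_{X_2}\xi_1\\ &-\tfrac12d(\iota_{X_1}\xi_2-\iota_{X_2}\xi_1)+\iota_{X_2}\iota_{X_1}H.\notag \end{align}
For a form $\omega$ of degree less than $n-1$ it gives $\ell_1\omega=d\omega$ and $\ell_2(e_1,\omega)=\frac12L_{X_1}\omega$. The remaining brackets have odd arity.
\end{rem}

\begin{proposition}\label{Gamma} The expression
\begin{equation} \Gamma(x,\alpha)=\big(x,\ \varphi(\iota)\alpha\big) \end{equation}
is an isomorphism of $L_\infty$-algebras $\cour(H)\to\red_{n-1}(H)$.
\end{proposition}
\begin{proof} Since $\iota$ is nilpotent, $\Gamma$ has the inverse $(x,\beta)\mapsto(x,\varphi(\iota)^{-1}\beta)$. There is therefore a unique $L_\infty$-structure on $\X\oplus\Omega^{\le n-1}[n-1]$ for which $\Gamma$ is a morphism. Let $Q$ be its derivation. We must show that $Q$ satisfies (\ref{cour eq}).

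Put $\beta=\varphi(\iota)\alpha$ and consider the operator
\begin{equation}\label{N} N=e^{a}(Q+d_H)e^{-a}-(Q+d_H)=-\varphi(\ad_a)(Qa+\partial a). \end{equation}
The second equality follows by expanding $e^{\ad_a}$, and it shows that $N\in\LL_\Lambda$. On forms $a$ acts as $\iota$, so $N$ acts as $L_x$ by lemma (\ref{cartan}). Next, $a^ku=\iota^{k-1}\alpha$ for $k\geq1$, so that
\begin{equation} e^au=u+\beta,\qquad e^{-a}u=u-e^{-\iota}\beta. \end{equation}
Consequently
\begin{equation}\label{Nu} Nu=e^\iota\big(-H-(Q+d)e^{-\iota}\beta\big)+H=-(e^\iota-1)H-\nabla\beta, \end{equation}
where $\nabla\beta$ is computed in the full de Rham complex. The components of (\ref{Nu}) of form degree at most $n-1$ vanish by (\ref{red eq}), and there are none of form degree greater than $n$. Hence $N\in\Lambda\otimes\LL^0$.

We now solve (\ref{N}) to obtain
\begin{equation}\label{solve} Qa+\partial a=-\sum_{k\ge0}\frac{B_k}{k!}\,\ad_a^{\,k}N. \end{equation}
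Both $Qa$ and the terms with $k\ge1$ lie in $\Lambda\otimes\LL^{<0}$. Applying $P$ therefore gives $N=-P\partial a$. Substituting this into (\ref{solve}) gives (\ref{cour eq}).
\end{proof}

\begin{corollary}\label{B field} For every $n$-form $B$, the linear map $t_B(x,\alpha)=(x,\alpha+\iota B)$ is an isomorphism $\cour(H)\to\cour(H-dB)$.
\end{corollary}
\begin{proof} Under $\Gamma$ the map $t_B$ replaces $\beta$ by
\begin{equation}\label{B on beta} \beta+\varphi(\iota)\iota B=\beta+\pi_{n-1}(e^\iota B). \end{equation}
By lemma (\ref{cartan}), $\nabla$ sends this to $-\pi_{n-1}\big(e^\iota(H-dB)\big)$.
\end{proof}

\subsection{The algebra associated to a gerbe}

Let $A$ be an $(n-1)$-gerbe with $(n-1)$-form connection, and write $A_{ij}$ for the components of its last layer $A_{n-1}$. The forms $dA_{ij}$ are closed $n$-forms satisfying the cocycle condition. By corollary (\ref{B field}) we can use them to glue copies of $\cour(0)$.

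\begin{definition}\label{def cour A} The \emph{Courant algebra of $A$} is the sheaf of $L_\infty$-algebras $\cour(A)$ obtained by gluing the sheaves $\cour(0)|_{U_i}$ along the automorphisms $t_{dA_{ij}}$. A section is a vector field $X$ together with a family $\alpha=\{\alpha^i\}\in\Cech^0(\U,\Omega^{\le n-1})$ such that
\begin{equation}\label{glue} \alpha^j-\alpha^i=\iota_XdA_{ij}. \end{equation}
\end{definition}

In degree 0 this is an extension of $TM$ by $\Lambda^{n-1}T^*M$, which for $n=2$ is Hitchin's generalized tangent bundle. With the sign conventions of \S\ref{gerbes}, equation (\ref{glue}) reads $\delta\alpha=\iota_X\Theta$. For $(x,\alpha)\in\cour(A)^1_\Lambda$ the operator $\delta$ must pass the odd coefficients, and we obtain
\begin{equation}\label{glue Lambda} \delta\alpha=-\iota\Theta. \end{equation}

Suppose that $A$ extends to a full connection with curving $\{B_i\}$ and curvature $H$. Then $B_j-B_i=dA_{ij}$ and $dB_i=H$, so the maps $t_{B_i}$ glue to a linear isomorphism
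\begin{equation}\label{split} \cour(H)\longrightarrow\cour(A),\qquad \alpha^i=\alpha+\iota B_i. \end{equation}

\section{The Equivalence Between $\cour(A)$ and $\sym(A)$}\label{main section}

We regard $\sym(A)$ as a sheaf, whose sections over an open set $V$ are formed using the cover $\{U_i\cap V\}$.

\begin{theorem}\label{main} Let $A$ be an $(n-1)$-gerbe with $(n-1)$-form connection on a smooth or complex manifold $M$. Then
\begin{equation}\label{Phi} \Phi^A(x,\alpha)=\big(x,\ \varphi(\iota)(\alpha+\iota A)\big) \end{equation}
is a morphism of sheaves of $L_\infty$-algebras $\cour(A)\to\sym(A)$. It is a quasi-isomorphism on sections over every open set contained in some $U_i$. If $M$ is smooth, it is a quasi-isomorphism on sections over every open set.
\end{theorem}
\begin{proof} The second component of (\ref{Phi}) is
\begin{equation} b=\varphi(\iota)\alpha+(e^\iota-1)A. \end{equation}
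We compute $\nabla b$ in $K_{n-1}$, writing $\nabla=(Q+d+L_x)+\delta$. Proposition (\ref{Gamma}), applied on each $U_i$ with $H=0$, shows that $Q+d+L_x$ kills $\varphi(\iota)\alpha$. The operator $\delta$ commutes with $\iota$, so by (\ref{glue Lambda})
\begin{equation} \nabla\big(\varphi(\iota)\alpha\big)=\varphi(\iota)\delta\alpha=-(e^\iota-1)\Theta. \end{equation}
On the other hand, lemma (\ref{horizontal}) gives
\begin{equation} \nabla\big((e^\iota-1)A\big)=(e^\iota-1)\Theta-L_xA. \end{equation}
The sum is $-L_xA$. Thus (\ref{sym eq}) holds and $\Phi^A$ is a morphism.

Let $V$ be an open set as in the statement. Then $\Cech^\bullet(\{U_i\cap V\},\Omega^r)$ is a resolution of $\Omega^r(V)$ for each $r$: in the first case because the cover contains $V$, and in the second by a partition of unity. This has two consequences. First, (\ref{glue}) has a solution for every $X\in\X(V)$. Second, $\Omega^{\le n-1}(V)\to K_{n-1}(V)$ is a quasi-isomorphism. The linear part of $\Phi^A$ is thus a map of short exact sequences of complexes
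\begin{equation}
\begin{array}{ccccc}
\Omega^{\le n-1}(V)[n-1]&\longrightarrow&\cour(A)(V)&\longrightarrow&\X(V)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\|\\[2pt]
K_{n-1}(V)[n-1]&\longrightarrow&\sym(A)(V)&\longrightarrow&\X(V)
\end{array}
\end{equation}
whose outer terms are quasi-isomorphisms. The five lemma finishes the proof.
\end{proof}

Composing with (\ref{split}), we obtain the first of the two conjectured statements.

\begin{corollary}\label{conj 1} Let $M$ be smooth, let $\hat A$ be an $(n-1)$-gerbe with full connection and curvature $H$, and let $A$ be the underlying gerbe with $(n-1)$-form connection. Then
\begin{equation} \Phi^{\hat A}(x,\alpha)=\big(x,\ \varphi(\iota)(\alpha+\iota\hat A)\big) \end{equation}
is a quasi-isomorphism $\cour(H)\to\sym(A)$ covering the identity of $\X(M)$. It is equal to $\Psi^{\hat A}_{n-1}\circ\Gamma$.
\end{corollary}

\begin{ex} Let $n=2$. Then $\Phi^A$ has two components. The linear one is $(X,\alpha)\mapsto(X,\alpha+\iota_XA)$. The quadratic one comes from the term $\frac12\iota\alpha$, and on $e_k=(X_k,\{\xi^i_k\})$ it is the 0-cochain
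\begin{equation} -\tfrac12\big(\iota_{X_1}\xi_2^i-\iota_{X_2}\xi_1^i\big). \end{equation}
Up to sign conventions for the cocycle, this is the map constructed in \cite{C}.
\end{ex}

\begin{rem} The proofs use only that the sections of $\Z\subset\OO$ are locally constant, so $\OO/\Z$ may be replaced by $\OO/\kk$. On a good cover of a smooth manifold every closed $(n+1)$-form is then a curvature. Hence $\cour(H)$ is quasi-isomorphic to an explicit dg Lie algebra whether or not $H$ has integral periods.
\end{rem}

Next we check that $\Phi^A$ is natural with respect to equivalences of gerbes. It evidently commutes with refinement of the cover. Let $C=C_0+\cdots+C_{n-1}$ be a Deligne cochain of degree $n-1$, and put
\begin{equation} A'=A+DC-dC_{n-1}. \end{equation}
This is again a gerbe with $(n-1)$-form connection. The map $s_C(X,b)=(X,b+L_XC)$ is an isomorphism of dg Lie algebras $\sym(A)\to\sym(A')$. If $C^i$ denotes the components of $C_{n-1}$, then $dA'_{ij}=dA_{ij}+dC^j-dC^i$, so the maps $t_{dC^i}$ glue to an isomorphism $c_C:\cour(A)\to\cour(A')$.

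\begin{proposition} The morphisms $\Phi^{A'}\circ c_C$ and $s_C\circ\Phi^A$ are homotopic.
\end{proposition}
\begin{proof} Write $\Phi^A(x,\alpha)=(x,b)$. The second component of $\Phi^{A'}c_C(x,\alpha)$ is
\begin{equation} \varphi(\iota)\alpha+(e^\iota-1)(dC_{n-1}+A')=b+(e^\iota-1)DC. \end{equation}
By lemma (\ref{horizontal}) this equals $b+L_xC+\nabla h$ with $h=(e^\iota-1)C$. Now apply lemma (\ref{homotopy}).
\end{proof}

As an application, suppose that a Lie algebra $\g$ acts on a smooth manifold $M$ through a homomorphism $\g\to\X(M)$. A \emph{lift} of the action to $\sym(A)$, $\red_p(H)$ or $\cour(H)$ is a morphism from $\g$ which covers this homomorphism. The expressions on $\g$ without constant term and with values in a complex $W$ of $\g$-modules form, with the differential $\nabla$, the positive part $C^{>0}(\g;W)$ of the Chevalley-Eilenberg complex.

\begin{corollary} In the situation of theorem (\ref{reduced}), the action lifts to $\sym(A)$ if and only if $\pi_p(e^\iota H)$ is exact in $C^{>0}(\g;\Omega^{\le p}(M))$. For $p=n-1$ this holds if and only if the action lifts to $\cour(H)$.
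\end{corollary}
\begin{proof} Subtracting $\pi_p(e^\iota-1)\hat A$ from $b$ identifies the lifts to $\sym(A)$ with the primitives of $-\pi_p(e^\iota H)$ in $C^{>0}(\g;K_p)$. The inclusion of $C^{>0}(\g;\Omega^{\le p}(M))$ into this complex is a quasi-isomorphism, as one sees from the filtration by arity, which is finite in each total degree. Primitives in the smaller complex are the lifts to $\red_p(H)$, and the last statement follows from proposition (\ref{Gamma}).
\end{proof}

\begin{ex} Let $M=\R^{n+1}/\Z^{n+1}$, let $H$ be the standard volume form, and let $\g$ be spanned by $k$ of the coordinate vector fields. Averaging over the torus commutes with $\nabla$, and $\nabla$ vanishes on cochains with values in invariant forms. So the action lifts if and only if $\pi_p(e^\iota H)=0$, that is, if and only if $k\le n-p$. In particular each layer of the connection changes the answer.
\end{ex}

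\section{The Projection to the Atiyah Algebra}\label{atiyah}

In this section $M$ is smooth and $n\ge2$. We fix $\hat A$, $A$ and $H$ as in corollary (\ref{conj 1}), and we write $F:\sym(A)\to\sym(A_0)$ for the homomorphism which forgets the connection. Composing $\Gamma$ with the projection $\red_{n-1}(H)\to\red_0(H)$ gives a morphism
\begin{equation} \rho:\cour(H)\to\red_0(H),\qquad\rho(x,\alpha)=\Big(x,\ \sum_{r=0}^{n-1}\frac{\iota^r\alpha_r}{(r+1)!}\Big). \end{equation}
The second conjectured statement is now immediate from theorem (\ref{reduced}) and the equality $\Phi^{\hat A}=\Psi_{n-1}^{\hat A}\circ\Gamma$.

\begin{theorem}\label{conj 2} The square
\begin{equation}\label{square}
\begin{array}{ccc}
\cour(H)&\xrightarrow{\ \ \Phi^{\hat A}\ \ }&\sym(A)\\[3pt]
{\scriptstyle\rho}\big\downarrow\ &&\ \big\downarrow{\scriptstyle F}\\[3pt]
\red_0(H)&\xrightarrow{\ \ \Psi_0^{\hat A}\ \ }&\sym(A_0)
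\end{array}
\end{equation}
commutes strictly, and its horizontal arrows are quasi-isomorphisms.
\end{theorem}

A projection from the Courant algebra to the Atiyah algebra, and a quasi-isomorphism from the latter to its \v{C}ech model, are also constructed in \cite{BMNS}. We now show that the conclusion of theorem (\ref{conj 2}) does not depend on our particular formulas for these two maps.

\begin{definition} A morphism $\cour(H)\to\red_0(H)$ or $\red_0(H)\to\sym(A_0)$ is \emph{tensorial} if its components are multilinear over $C^\infty(M)$, it covers the identity of $\X(M)$, and its linear part restricts to the natural inclusion on the summand $C^\infty(M)[n-1]$.
\end{definition}

\begin{proposition}\label{classification}
\begin{enumerate}[(1)]
\item The tensorial morphisms $\cour(H)\to\red_0(H)$ are the morphisms $\rho\circ t_\omega$, where $\omega$ is a closed $n$-form.
\item The tensorial morphisms $\red_0(H)\to\sym(A_0)$ are the morphisms $\Psi_0^{A'}$, where $A'$ is a full connection on $A_0$ with curvature $H$.
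\end{enumerate}
\end{proposition}

We defer the proof to the appendix.

\begin{theorem} Let $R:\cour(H)\to\red_0(H)$ and $S:\red_0(H)\to\sym(A_0)$ be any tensorial morphisms. Then there is a closed $n$-form $\theta$ such that $S\circ R$ is homotopic to $F\circ\Phi^{\hat A+\theta}$. Here $\hat A+\theta$ is obtained by adding $\theta$ to the curving, so that $\Phi^{\hat A+\theta}$ is again a quasi-isomorphism $\cour(H)\to\sym(A)$.
\end{theorem}
\begin{proof} Write $R=\rho\circ t_\omega$ and $S=\Psi_0^{A'}$. The difference $A'-\hat A$ is a $D$-cocycle in the subcomplex of $K$ of positive form degree. The global forms of positive degree map quasi-isomorphically to this subcomplex, so
\begin{equation} A'-\hat A=\omega'+D\tau, \end{equation}
where $\omega'$ is a closed $n$-form and $\tau\in K^{n-1}$ has positive form degree. Put $\theta=\omega+\omega'$ and $\beta=\varphi(\iota)\alpha$. Using (\ref{B on beta}) and lemma (\ref{cartan}), the second component of $SR(x,\alpha)$ is
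\begin{equation} \beta_0+\pi_0(e^\iota-1)(\omega+A')=\beta_0+\pi_0(e^\iota-1)(\hat A+\theta)+\nabla\big(\pi_0e^\iota\tau\big). \end{equation}
The first two terms on the right form the second component of $F\Phi^{\hat A+\theta}(x,\alpha)$. The expression $\pi_0e^\iota\tau$ has no constant term, so lemma (\ref{homotopy}) applies.
\end{proof}

\appendix
\section{Appendix}

In this appendix we prove proposition (\ref{classification}). The morphisms listed there are tensorial, so it remains to show that there are no others. We use twice the following consequence of polarization: the map $c\mapsto\pi_0(e^\iota c)$ identifies $\Cech^q(\U,\Omega^k)$ with the $C^\infty(M)$-multilinear expressions of order $k$ in $x$ with values in $\Cech^q(\U,\OO)$, and likewise for global forms and functions.

\medskip
\noindent\textit{Proof of (1).} Both $\Gamma$ and its inverse are multilinear over functions, so we may work with the variables $(x,\beta)$ of $\red_{n-1}(H)$. A tensorial morphism has the form $(x,\beta_0+c(x,\beta))$, where $c$ is a tensorial expression of degree $n$ with values in functions and with no term linear in $\beta_0$. The coefficients of $x$ have degree 1 in $\Lambda$, and those of $\beta_r$ have degree $n-r\geq1$. It follows that $c$ does not involve $\beta_0$ at all. Since $(x,\beta_0)$ is itself a morphism, the condition on $c$ is
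\begin{equation}\label{cocycle c} (Q+L_x)c=0. \end{equation}

Write $v=(x,\beta)$. The components of $c$ are tensor fields on $M$, and we denote by $L_xc$ the expression formed from their Lie derivatives. The Leibniz rule gives
\begin{equation} L_x\big(c(v)\big)=(L_xc)(v)+c_v\big[([x,x],L_x\beta)\big]. \end{equation}
Combining this with (\ref{red eq}), we may rewrite (\ref{cocycle c}) as
\begin{equation}\label{pointwise} c_v\big[(0,\pi_{n-1}d\beta)\big]=(L_xc)(v)+c_v\big[(\tfrac12[x,x],\,-\pi_{n-1}e^\iota H)\big]. \end{equation}
At a point $m\in M$, the right-hand side of (\ref{pointwise}) depends on $\beta$ only through its value at $m$. For $1\le r\le n-1$ we can change $\beta_{r-1}$ so as to keep its value at $m$ while adding an arbitrary $r$-covector, with coefficients in $\Lambda$, to $d\beta_{r-1}$ at $m$. Hence the derivative of $c$ with respect to $\beta_r$ vanishes identically, and by polarization $c$ does not involve $\beta_r$.

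Thus $c$ depends on $x$ alone, and $c=\pi_0(e^\iota\omega)$ for a unique $n$-form $\omega$. By lemma (\ref{cartan}), equation (\ref{cocycle c}) becomes $\pi_0(e^\iota d\omega)=0$, which says that $d\omega=0$. By (\ref{B on beta}) the morphism is $\rho\circ t_\omega$. \qed

\medskip
\noindent\textit{Proof of (2).} Let $(x,b)$ be a tensorial morphism, written in the variables $(x,\beta_0)$ of $\red_0(H)$. The component of $b$ in $\Cech^q(\U,\OO)$ has coefficients of degree $n-q$ in $\Lambda$. Since $\beta_0$ has coefficients of degree $n$, it can occur only linearly and for $q=0$. The remaining terms depend on $x$ alone, so
\begin{equation} b=\beta_0+\pi_0(e^\iota A'_+) \end{equation}
for a unique $A'_+\in K^n$ of positive form degree. By (\ref{red eq}) and lemma (\ref{cartan}) we have $\nabla b=\pi_0e^\iota(DA'_+-H)$, while $L_xA_0=\pi_0(e^\iota dA_0)$. The structure equation (\ref{sym eq}) is therefore equivalent to
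\begin{equation} dA_0+DA'_+=H. \end{equation}
This says that $A'=A_0+A'_+$ is a full connection with curvature $H$, and the morphism is $\Psi_0^{A'}$. \qed

\begin{thebibliography}{BMNS}

\bibitem[Ba]{Ba} R. Bandiera, \emph{Nonabelian higher derived brackets}, J. Pure Appl. Algebra 219 (2015).

\bibitem[Br]{Br} J.-L. Brylinski, \emph{Loop Spaces, Characteristic Classes and Geometric Quantization}, Birkh\"auser, 1993.

\bibitem[BMNS]{BMNS} S. Bunk, L. M\"uller, J. Nuiten and R. J. Szabo, \emph{Symmetries and higher-form connections in derived differential geometry}, arXiv:2602.03441.

\bibitem[C]{C} B. Collier, \emph{Infinitesimal symmetries of Dixmier-Douady gerbes}, arXiv preprint, 2011.

\bibitem[FM]{FM} D. Fiorenza and M. Manetti, \emph{$L_\infty$ structures on mapping cones}, Algebra Number Theory 1 (2007).

\bibitem[FRS]{FRS} D. Fiorenza, C. L. Rogers and U. Schreiber, \emph{$L_\infty$-algebras of local observables from higher prequantum bundles}, Homology Homotopy Appl. 16 (2014).

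\bibitem[FLZ]{FLZ} Y. Fr\'egier, C. Laurent-Gengoux and M. Zambon, \emph{A cohomological framework for homotopy moment maps}, J. Geom. Phys. 97 (2015).

\bibitem[Ge]{Ge} E. Getzler, \emph{Higher derived brackets}, arXiv:1010.5859.

\bibitem[H]{H} N. Hitchin, \emph{Brackets, forms and invariant functionals}, Asian J. Math. 10 (2006).

\bibitem[K]{K} J. Kalkman, \emph{BRST model for equivariant cohomology and representatives for the equivariant Thom class}, Comm. Math. Phys. 153 (1993).

\bibitem[MZ]{MZ} A. M. Miti and M. Zambon, \emph{Observables on multisymplectic manifolds and higher Courant algebroids}, arXiv preprint, 2022.

\bibitem[R]{R} C. L. Rogers, \emph{$L_\infty$-algebras from multisymplectic geometry}, Lett. Math. Phys. 100 (2012).

\bibitem[RW]{RW} D. Roytenberg and A. Weinstein, \emph{Courant algebroids and strongly homotopy Lie algebras}, Lett. Math. Phys. 46 (1998).

\bibitem[RyW]{RyW} L. Ryvkin and T. Wurzbacher, \emph{Existence and unicity of co-moments in multisymplectic geometry}, Differential Geom. Appl. 41 (2015).

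\bibitem[Z]{Z} M. Zambon, \emph{$L_\infty$-algebras and higher analogues of Dirac structures and Courant algebroids}, J. Symplectic Geom. 10 (2012).

\end{thebibliography}

\end{document}
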